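\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\crs}{\operatorname{cr}}

\begin{document}

\title{A short proof of the structure theorem for lattice envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bader, Furman and Sauer on the structure and arithmeticity of lattice envelopes. It uses neither Margulis' normal subgroup theorem, nor outer automorphism groups of lattices, nor quasi-isometric rigidity. We also show by an example that the tree extensions occurring in the theorem need not split as products over the places.
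\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. A \emph{lattice envelope} of $\Gamma$ is a locally compact group in which $\Gamma$ is a lattice. Bader, Furman and Sauer~\cite{announcement,envelopes} described the lattice envelopes of $\Gamma$ under a hypothesis $(\dagger)$. It asks the following whenever $F\lhd\Gamma$ is finite and $\Gamma'<\Gamma/F$ has finite index:
\begin{enumerate}[label=($\dagger$\arabic*)]
\item\label{irred} $\Gamma'$ is not a direct product of two infinite groups;
\item\label{caf} every amenable commensurated subgroup of $\Gamma'$ is finite;
\item\label{nbc} if $N$ is normal and $M$ is commensurated in $\Gamma'$, and $N\cap M=\{1\}$, then $N$ centralizes a finite index subgroup of $M$.
\end{enumerate}

The arithmetic envelopes arise as follows. Let $\bfH$ be a connected adjoint absolutely simple group over a number field $K$. Write $H_\nu=\bfH(K_\nu)$, and let $H_\nu^+$ be the subgroup generated by unipotent elements. Let $S=S_\infty\cup S_f$ consist of all infinite places at which $\bfH$ is isotropic and a finite non-empty set $S_f$ of finite places at which $\bfH$ is isotropic. For $\nu\in S_f$ put $H_\nu^*=\Aut(T_\nu)$ if $\bfH$ has $K_\nu$-rank one, where $T_\nu$ is the Bruhat--Tits tree, and put $H_\nu^*=H_\nu^+$ otherwise. Let $H_f$, $H_f^+$ and $H_f^*$ be the corresponding products over $S_f$. An \emph{$S$-arithmetic lattice embedding up to tree extension} is the diagonal embedding of a group commensurable with $\bfH(\calO_S)$ into
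\[
\prod_{\nu\in S_\infty}H_\nu^+\times Q,\qquad\text{where $Q$ is a closed subgroup with } H_f^+<Q<H_f^*.
\]

\begin{theorem}[Bader--Furman--Sauer]\label{thm:main}
Let $\Gamma$ satisfy $(\dagger)$ and be a lattice in a locally compact group $G$. Assume that $\Gamma$ is finitely generated or that $G$ is compactly generated. After dividing $G$ by a compact normal subgroup and passing to finite index subgroups, $\Gamma<G$ is
\begin{enumerate}
\item an irreducible lattice in a connected center-free semi-simple Lie group without compact factors, or
\item an $S$-arithmetic lattice embedding up to tree extension, or
\item a lattice in a totally disconnected group whose amenable radical is trivial.
\end{enumerate}
\end{theorem}

One point of wording needs care. In~\cite{announcement} the rank one factors are enlarged one at a time, so that, read literally, $Q$ is a product of groups $Q_\nu<H_\nu^*$. This agrees with the definition above if at most one place in $S_f$ has rank one. In general the literal reading makes the theorem false:

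\begin{proposition}\label{prop:example}
There is a lattice embedding of type~(2), of a finitely generated group satisfying $(\dagger)$, which the operations allowed in Theorem~\ref{thm:main} cannot turn into one where $Q$ is a product over the places.
\end{proposition}

This proposition is proved in Section~\ref{sec:example}, and the proof of Theorem~\ref{thm:main} does not use it.

The proof outlined in~\cite{announcement} and completed in~\cite{envelopes} rests on a separate arithmeticity theorem~\cite{adelic}, which extends \cite[Theorem~5.20]{caprace+monod}. It also uses Margulis' normal subgroup theorem, the finiteness of the outer automorphism groups of $S$-arithmetic lattices, and the quasi-isometric rigidity theorems of Kleiner--Leeb~\cite{kleiner+leeb} and Mosher--Sageev--Whyte~\cite{msw}. We use none of these. As in~\cite{envelopes}, arithmeticity comes from Margulis' commensurator theorem. There are two simplifications.

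First, the normal subgroups that occur in the argument all contain a lattice of the real factor. Strong approximation alone shows that they have finite index (Lemma~\ref{lem:arith}). Applied to a single centralizer, this disposes of both group extensions that are analyzed in~\cite{announcement}. Second, the subgroup that is compared with $G$ by quasi-isometric rigidity in~\cite{announcement} has finite covolume. The invariant measure leads to a direct proof of the following statement.

\begin{theorem}\label{thm:overgroups}
Let $E$ be a closed subgroup of finite covolume in a second countable totally disconnected locally compact group $D$. Let $\phi\colon E\to H_f^+$ be a continuous surjective homomorphism with compact kernel. Then $\phi$ extends to a continuous proper homomorphism $\psi\colon D'\to H_f^*$ on an open subgroup $D'<D$ of finite index. The kernel of $\psi$ is invariant under all topological automorphisms of $D$.
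\end{theorem}

Several ideas are borrowed. The reduction to a product goes back to Burger--Monod~\cite{burger+monod}, and the subgroups to which we apply~\ref{nbc} are essentially those of~\cite{announcement}. Lemma~\ref{lem:arith} is a variant of a lemma of Venkataramana (see~\cite{lubotzky+zimmer}, and compare~\cite{caprace+monod}), with a trace argument as in~\cite{bass}. Extending a boundary action to an envelope is the method of Furman~\cite{furman}. That boundaries restrict to subgroups of finite covolume is due to Furstenberg and Glasner~\cite{glasner}. Lemma~\ref{lem:closed} is a contraction argument in the spirit of Mautner's lemma. Lemma~\ref{lem:tree} is a tree version of Sullivan's observation~\cite{sullivan} that the invariant measure on geodesics determines the geometry; compare~\cite{coornaert}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Besides textbook facts on lattices~\cite{raghunathan}, algebraic groups~\cite{margulis} and boundaries~\cite{glasner}, we quote the following classical results. We write $R(G)$ for the amenable radical of $G$.
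\begin{enumerate}[label=(\Alph*)]
\item\label{yamabe} (Gleason--Yamabe~\cite{montgomery+zippin}.) If $O$ is locally compact and $O/O^0$ is compact, then $O$ has a compact normal subgroup whose quotient is a Lie group with finitely many components.
\item\label{auslander} (Auslander, Wang.) A lattice in a connected Lie group $O$ meets $R(O)$ in a lattice. See \cite[Lemma~2.1]{gelander+slutsky} for $R(O)^0$, and \cite[Corollary~5.17]{raghunathan} for the center of $O/R(O)^0$.
\item\label{comm} (Margulis~\cite[Chapter~IX]{margulis}, Borel~\cite{borel}.) Let $\Delta$ be an irreducible lattice in a connected center-free semi-simple Lie group $L$ without compact factors. If $\Delta$ has infinite index in its commensurator, then there are $K$, $\bfH$ and an identification $L=\prod_{S_\infty}H_\nu^+$ under which the commensurator lies in $\bfH(K)$ and $\Delta$ is commensurable with $\bfH(\calO_K)$.
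\item\label{strong} (Strong approximation~\cite[Theorem~7.12]{platonov+rapinchuk}.) In that situation, the closure of $\Delta$ in any finite product of groups $H_\nu$ over distinct finite places is compact and open.
\item\label{simple} (Tits~\cite{tits64}, Prasad~\cite{prasad}.) If $\nu$ is finite and $H_\nu$ is not compact, then $\bfH$ is isotropic at $\nu$ and $H_\nu^+$ is simple, open and of finite index. It lies in every non-compact open subgroup of $H_\nu$, and in every non-trivial subgroup that it normalizes.
\item\label{building} (Tits~\cite[5.8]{tits74}.) If $\nu$ is finite and $\bfH$ has $K_\nu$-rank at least two, then every automorphism of the spherical building of $H_\nu$ is induced by a field automorphism of $K_\nu$ and an algebraic isomorphism. In particular, $H_\nu^+$ has finite index in the automorphism group of this building.
\end{enumerate}

\subsubsection*{Step~1: Using~\ref{caf} to split off the Lie factor}

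If $\Gamma$ is finitely generated, then $\Gamma$ and a compact identity neighborhood generate a compactly generated open subgroup of $G$. Its coset space is discrete and has a finite invariant measure, so it is finite. Thus $G$ is compactly generated in either case. Since $(\dagger)$ passes to quotients by finite normal subgroups, we are free to divide $G$ by compact normal subgroups. By the Kakutani--Kodaira theorem we may therefore assume that $G$ is second countable.

Recall that $\Gamma$ meets every open subgroup in a lattice. A group with a finite lattice is compact, so~\ref{caf} gives:
\begin{itemize}
\item[$(*)$] A closed amenable commensurated subgroup of $G$ that meets $\Gamma$ in a lattice is compact.
\end{itemize}

Choose an open subgroup $O<G$ with $O/G^0$ compact. It is commensurated. By~\ref{yamabe} we may shrink $O$ so that it is a connected Lie group modulo a compact normal subgroup. Then $\Gamma\cap R(O)$ is a lattice in $R(O)$ by~\ref{auslander}. Passing to an open subgroup of finite index changes the amenable radical only by finite index, so $R(O)$ is commensurated in $G$. By $(*)$ it is compact, and so is its subgroup $R(G^0)$.

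Divide $G$ by $R(G^0)$. By~\ref{yamabe}, $L=G^0$ is now a center-free semi-simple Lie group without compact factors. Let $D$ be its centralizer. Since $L$ has finite outer automorphism group, $L\times D$ is an open normal subgroup of finite index in $G$. The group $D$ is totally disconnected, compactly generated and normal in $G$.

If $L$ is trivial, apply $(*)$ to the open subgroup $R(G)U$, where $U<G$ is compact and open. It shows that $R(G)$ is compact, and we are in case~(3). From now on $L$ is non-trivial.

\subsubsection*{Step~2: A commensurated lattice in the Lie factor}

Put $\Gamma_1=\Gamma\cap(L\times D)$ and $N=\Gamma\cap D$. Choose a compact open subgroup $U<D$ with $U\cap N=\{1\}$, and put
\[
M=\Gamma\cap(L\times U),\qquad \Delta=\pr_L(M),\qquad \Lambda=\pr_L(\Gamma_1)\cong\Gamma_1/N.
\]
Then $N$ is normal and $M$ is commensurated in $\Gamma$, and $N\cap M=\{1\}$. The group $\Delta$ is a lattice in $L$ and is commensurated by $\Lambda$.

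For a subgroup $A$ and a finite subset $F$ of a group $B$, write $A_F=A\cap\bigcap_{b\in F}bAb^{-1}$. We say that a commensurated subgroup $A<B$ has \emph{bounded primes} if only finitely many primes divide the indices $[A:A_F]$, as $F$ varies.

Since $D$ is compactly generated, $D/U$ is the vertex set of a connected $D$-invariant graph of some finite valency $d$. The group $M$ acts on each ball around the base vertex through an iterated extension of subgroups of $\operatorname{Sym}(d)$. For $F\subset\Gamma_1$, the group $M_F$ contains the kernel of one of these actions. Hence $M<\Gamma_1$ has bounded primes, and so does $\Delta<\Lambda$.

Write $L=L_1\times\dots\times L_r$ so that the groups $\Delta_j=\Delta\cap L_j$ are irreducible lattices \cite[Theorem~5.22]{raghunathan}. Let $\Lambda_j$ be the projection of $\Lambda$ to $L_j$. For $F\subset\Lambda$ we have $(\Delta_j)_F=\Delta_j\cap\Delta_F$. Its index in $\Delta_j$ divides $[\Delta:\Delta_F]$, because $\Delta_j$ is normal in $\Delta$. So $\Delta_j<\Lambda_j$ is commensurated and has bounded primes.

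\subsubsection*{Step~3: Arithmeticity}

The following lemma will be applied to each pair $\Delta_j<\Lambda_j$.

\begin{lemma}\label{lem:arith}
Let $\Delta<L$ be an irreducible lattice. Let $\Delta<\Lambda<L$, where $\Delta<\Lambda$ is commensurated and has bounded primes.
\begin{enumerate}[label=(\alph*)]
\item A normal subgroup of $\Lambda$ that contains a finite index subgroup of $\Delta$ has finite index in $\Lambda$.
\item If $[\Lambda:\Delta]=\infty$, then there are $K,\bfH,S$ such that $L=\prod_{S_\infty}H_\nu^+$ and $\Lambda<\bfH(K)$ is commensurable with $\bfH(\calO_S)$. The closure of $\Lambda$ in $H_f$ contains $H_f^+$. The closure $C$ of $\Delta$ in $H_f$ is compact and open, $[\Lambda\cap C:\Delta]$ is finite, and the groups $C_F$, for finite $F\subset\Lambda$, form a basis of identity neighborhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $[\Lambda:\Delta]=\infty$. Take $K$ and $\bfH$ from~\ref{comm}. Let $S_f$ be the set of finite places $\nu$ for which $\Lambda$ is not relatively compact in $H_\nu$.

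Let $\nu\in S_f$ have residue characteristic $p$. By~\ref{strong} the closure $C_\nu$ of $\Delta$ in $H_\nu$ is compact and open. By~\ref{simple} the closure of $\Lambda$ contains $H_\nu^+$. The intersection of all $\Lambda$-conjugates of $C_\nu$ is therefore compact and normalized by $H_\nu^+$, hence trivial. By compactness the groups $(C_\nu)_F$ form a basis of identity neighborhoods. One of them is a proper subgroup of an open pro-$p$ subgroup of $C_\nu$. For this $F$, the prime $p$ divides
\[
[C_\nu:(C_\nu)_F]=[\Delta:\Delta\cap(C_\nu)_F],
\]
which divides $[\Delta:\Delta_F]$. Thus $S_f$ is finite. We also see that $C$ is compact and open and that the groups $C_F$ form a basis.

The traces of the elements of $\Ad(\Lambda)$ are integral at every finite place outside $S_f$, so they lie in $\calO_S$. By Borel density, $\Ad(\Lambda)$ is absolutely irreducible on the Lie algebra $\mathfrak h$ of $\bfH$. By Burnside's theorem it contains a $K$-basis of $\End(\mathfrak h)$, and it lies in the $\calO_S$-span of the dual basis for the trace form. Hence $\Lambda$ preserves an $\calO_S$-lattice in $\mathfrak h$. The stabilizer $\Sigma<\bfH(K)$ of this lattice is commensurable with $\bfH(\calO_S)$. For every compact open $C'<H_f$, the group $\Sigma\cap C'$ is commensurable with $\bfH(\calO_K)$, and hence with $\Delta$. In particular, $[\Lambda\cap C:\Delta]$ is finite and $S_f$ is non-empty.

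Now let $\Lambda'\lhd\Lambda$ contain a finite index subgroup of $\Delta$. Its closure $J$ in $H_f$ is open. For $\nu\in S_f$, the closed non-trivial group $J\cap H_\nu$ is normalized by $\Lambda$, hence by $H_\nu^+$. So $J$ contains $H_f^+$ by~\ref{simple}, and $\Sigma\cap J$ has finite index in $\Sigma$. For a compact open $C'<J$ we have $J=\Lambda'C'$, and thus $\Sigma\cap J=\Lambda'(\Sigma\cap C')$. This is a finite union of cosets of $\Lambda'$, since $\Sigma\cap C'$ is commensurable with $\Delta$. So $\Lambda'$ has finite index in $\Sigma$. This proves~(a), and the case $\Lambda'=\Lambda$ completes~(b).
\end{proof}

\subsubsection*{Step~4: Using~\ref{irred} and~\ref{nbc} on one centralizer}

Let $Z$ be the centralizer of $N$ in $\Gamma_1$. It is normal in $\Gamma$, and by~\ref{nbc} it contains a finite index subgroup of $M$. Hence $Z_j=\pr_L(Z)\cap L_j$ is normal in $\Lambda_j$ and contains a finite index subgroup of $\Delta_j$. By Lemma~\ref{lem:arith}(a), $Z_j$ has finite index in $\Lambda_j$. Since
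\[
Z_1\times\dots\times Z_r<\pr_L(Z)<\Lambda<\Lambda_1\times\dots\times\Lambda_r,
\]
all these inclusions have finite index. In particular, $NZ$ has finite index in $\Gamma$.

The group $A=N\cap Z$ is abelian and normal in $\Gamma$, so it is finite by~\ref{caf}. Now $NZ/A\cong N/A\times Z/A$ and $Z$ is infinite, so $N$ is finite by~\ref{irred}. Next, $Z_1\times\dots\times Z_r$ is isomorphic to a finite index subgroup of $\Gamma/N$. A second use of~\ref{irred} gives $r=1$. Thus \emph{$N$ is finite and $\Delta$ is irreducible}.

\subsubsection*{Step~5: Identifying the envelope}

Suppose that $[\Lambda:\Delta]<\infty$. Then $M$ has finite index in $\Gamma$, so $L\times U$ has finite index in $L\times D$. Hence $D$ is compact, and dividing by it gives case~(1).

Otherwise Lemma~\ref{lem:arith}(b) provides a homomorphism $\rho\colon\Gamma_1\to\Lambda\to H_f$. Let $E$ be the closure of $\pr_D(\Gamma_1)$ in $D$. It has finite covolume, since $D/E$ is an equivariant image of $(L\times D)/\Gamma_1$.

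Let $F\subset\Gamma_1$ be finite. If $\gamma\in\Gamma_1$ has $\pr_D(\gamma)$ in the open subgroup $U_{\pr_D(F)}$, then $\gamma\in M_F$, and so $\rho(\gamma)\in C_{\rho(F)}$. As the latter groups form a basis, $\rho$ factors through a continuous homomorphism on $\pr_D(\Gamma_1)$. This extends to a continuous homomorphism $\phi\colon E\to H_f$.

The open subgroup $\phi^{-1}(C)$ of $E$ is the closure of $\pr_D(\rho^{-1}(C))$. Since $N$ and $[\Lambda\cap C:\Delta]$ are finite, $M$ has finite index in $\rho^{-1}(C)$. So $\phi^{-1}(C)$ is compact, and $\phi$ is proper. Its image is therefore closed and contains $H_f^+$.

Apply Theorem~\ref{thm:overgroups} to the finite index open subgroup $E^+=\phi^{-1}(H_f^+)$ of $E$. We obtain $\psi\colon D'\to H_f^*$, whose kernel is compact and normal in $G$. Its image $Q$ is closed and contains $H_f^+$. The map $\mathrm{id}\times\psi$ identifies $(L\times D')/\ker\psi$ with $L\times Q$. It sends $\Gamma\cap(L\times E^+)$ onto the diagonal copy of a finite index subgroup of $\Lambda$. This is case~(2).\qed

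\section{Proof of Theorem~\ref{thm:overgroups}}\label{sec:overgroups}

Let $P<E$ be the preimage of a minimal parabolic subgroup of $H_f^+$. It is amenable and cocompact in $E$. The space $\Omega=E/P$ is the product of the chamber sets $\Omega_\nu$ of the spherical buildings of the $H_\nu$. We recall the standard consequences of the Bruhat decomposition.

The group $P$ has finitely many orbits on $\Omega$, called \emph{cells}. They are locally closed, and the base point $\xi_0$ is the only fixed point. Each cell is an orbit of a unipotent group that is contracted by an element of a split torus. Hence for each cell $X$ there are $\omega\in X$ and $a\in P$ such that $a^n\to\omega$ uniformly on compact subsets of $X$. Any two points can be moved into the open cell simultaneously, so $E$ acts proximally on $\Omega$.

\begin{lemma}\label{lem:closed}
A random closed subset $Y\subset\Omega$ with $P$-invariant law is almost surely a union of cells.
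\end{lemma}

\begin{proof}
Take $X,\omega,a$ as above. Let $B\subset X$ be compact and let $V$ be a neighborhood of $\omega$. For large $n$,
\[
\Pr(Y\cap B\neq\emptyset)=\Pr(Y\cap a^nB\ne\emptyset)\le\Pr(Y\cap V\ne\emptyset).
\]
Let $B$ exhaust $X$ and let $V$ shrink to $\omega$. We get $\Pr(Y\cap X\ne\emptyset)\le\Pr(\omega\in Y)$. By invariance, this holds with any $\omega'\in X$ in place of $\omega$. So almost surely, if $Y$ meets $X$, then it contains $\omega'$. Apply this to a countable dense subset of $X$.
\end{proof}

Let $\mu$ be the invariant probability measure on $D/E$. It has full support.

\subsubsection*{Step~1: The subgroup $E$ is cocompact}

The group $E$ is unimodular, hence so is $D$. Compact subgroups of $E$ have bounded Haar measure, since each fixes a point of the Bruhat--Tits building and point stabilizers fall into finitely many conjugacy classes. Let $U<D$ be compact and open. The $\mu$-measure of the $U$-orbit of $gE$ is inversely proportional to the Haar measure of $E\cap g^{-1}Ug$, so it is bounded below. Thus $U$ has finitely many orbits, and $D/E$ is compact.

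\subsubsection*{Step~2: Extending the action on $\Omega$ to $D$}

Let $\partial D$ be the Furstenberg boundary of $D$. It is a minimal compact $D$-space, and the orbit closure of every probability measure on it contains a Dirac mass. It maps equivariantly to every non-empty compact convex $D$-space~\cite{glasner}.

The amenable group $P$ fixes a probability measure on $\partial D$. The $D$-orbit of this measure is compact, so the measure is a Dirac mass $\delta_\xi$. Hence $\partial D=D\xi=D/P^*$ for a closed subgroup $P^*>P$. By the mapping property, $P^*$ fixes a probability measure $\lambda$ on $D/P$.

We claim that the compact set $Y=E\xi$ is all of $\partial D$. The set
\[
W=\{(gE,y)\mid y\in gY\}\subset D/E\times\partial D
\]
is compact and $D$-invariant, and it carries a probability measure with first marginal~$\mu$. Translating and passing to a limit, we find such a measure whose second marginal is a Dirac mass $\delta_\eta$. This measure is $\mu\otimes\delta_\eta$, so $\eta\in gY$ for all $g\in D$. Thus $D\eta\subset Y$, and the claim follows. Consequently $D=EP^*=P^*E$.

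Disintegrate $\lambda$ along $D/P\to D/E$. Since $P^*$ preserves $\lambda$ and is transitive on the base, the function $g\mapsto g^{-1}\lambda_{gE}$ on $P^*$ is essentially constant. Its value is an $(E\cap P^*)$-invariant probability measure on the fiber $\Omega$. By Lemma~\ref{lem:closed}, applied to singletons, this measure is $\delta_{\xi_0}$. So $E\cap P^*=P$, and we may identify
\[
\partial D=\Omega,\qquad \xi=\xi_0,\qquad D/E=P^*/P.
\]

\subsubsection*{Step~3: Orbits on pairs}

Let $Y\subset\Omega$ be closed and $P$-invariant. The continuous map $gP\mapsto gY$ on $P^*/P$ pushes $\mu$ to a $P$-invariant law on closed sets. By Lemma~\ref{lem:closed}, $gY$ is a union of cells for almost every $gP$. There are finitely many such unions, so by continuity this holds for all $g\in P^*$. Thus $P^*$ permutes the finitely many closed $P$-invariant sets. The kernel $P'$ of this action is open of finite index in $P^*$. It contains $P$ and preserves every cell.

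The subset $B=P'E/E$ of $D/E$ is open, closed and $P$-invariant. So $eP\mapsto 1_{eB}$ is a continuous $E$-map from $\Omega$ to $L^2(D/E)$. The action is proximal on the source and isometric on the target, so the map is constant. Hence $EP'E=P'E$, and $D_1=P'E$ is an open subgroup of finite index in $D$.

The stabilizer of $\xi_0$ in $D_1$ is $P'$. Therefore \emph{$D_1$ and $E$ have the same orbits on $\Omega\times\Omega$}. In particular, $D_1$ preserves the relation of having the same $\nu$-th coordinate. So it acts continuously on each $\Omega_\nu$. It preserves the $H_\nu^+$-orbits of pairs, that is, the Weyl distance, and thus acts by automorphisms of the spherical building.

\subsubsection*{Step~4: The factors of rank one}

Let $T$ be a locally finite tree with all degrees at least three. The \emph{shadow} $\Omega_e\subset\partial T$ of an oriented edge $e$ is the set of ends towards which $e$ points. Let $\sigma_e$ be the law on $\Omega_e$ of the non-backtracking random walk that starts along $e$.

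There is a unique measure $m$ on the pairs of distinct ends that restricts to $\sigma_{\bar e}\otimes\sigma_e$ on each $\Omega_{\bar e}\times\Omega_e$. Indeed, if $e_0,\dots,e_q$ are the edges leaving a vertex and $i\ne j$, then $\bar e_i$ and $e_j$ both prescribe $q^{-1}\sigma_{e_i}\otimes\sigma_{e_j}$ on $\Omega_{e_i}\times\Omega_{e_j}$. The measure $m$ is Radon, has full support and is $\Aut(T)$-invariant.

\begin{lemma}\label{lem:tree}
A homeomorphism of $\partial T$ that preserves $m$ is induced by an automorphism of $T$.
\end{lemma}

\begin{proof}
Let $\partial T=A\sqcup B$ with $A$ and $B$ open and non-empty. We claim that $m(A\times B)=1$ if and only if $A$ is a shadow. One direction holds by definition.

For the other, choose a shadow $\Omega_{\bar e_0}$ that is minimal among those meeting both $A$ and $B$. It exists because a strictly decreasing sequence of shadows shrinks to a point. Let $e_0,e_1,\dots,e_q$ be the edges leaving the origin of $e_0$. Among $\Omega_{e_1},\dots,\Omega_{e_q}$, some number $j\ge1$ lie in $A$, and the other $k=q-j\ge 1$ lie in $B$. With $t=\sigma_{e_0}(A\cap\Omega_{e_0})$ we have
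\[
m(A\times B)=\frac{jk+tk+(1-t)j}{q}+m\bigl((A\cap\Omega_{e_0})\times(B\cap\Omega_{e_0})\bigr).
\]
The fraction is at least $1$, because $jk\ge q-1$. If the total equals $1$, then the last term vanishes, so $\Omega_{e_0}$ lies in $A$ or in $B$, say in $A$. Then $jk+k=j+k$, so $k=1$. Hence $B$ and $A$ are shadows, as claimed.

The homeomorphism therefore permutes the shadows, preserving complements and inclusions. These relations determine $T$, since an edge $e'$ directly follows $e$ exactly when $\Omega_{e'}$ is a maximal proper subshadow of $\Omega_e$.
\end{proof}

Let $\nu$ have rank one, so that $\Omega_\nu=\partial T_\nu$. The average $\int_{D_1/E}g_*m\,d\mu(gE)$ is a $D_1$-invariant measure, and it is Radon by Step~1. Since $E$ is transitive on the pairs of distinct ends, this measure is a positive multiple of $m$. So $D_1$ preserves $m$, and by Lemma~\ref{lem:tree} it acts on $\Omega_\nu$ through $\Aut(T_\nu)$.

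\subsubsection*{Step~5: Conclusion}

Let $D'$ consist of the elements of $D_1$ that act on $\Omega$ like an element of $H_f^*$. By Steps~3 and~4 and by~\ref{building}, $D'$ has finite index in $D_1$. As $H_f^*$ acts faithfully on $\Omega$, we get a homomorphism $\psi\colon D'\to H_f^*$ that extends $\phi$. Its graph is closed in $D_1\times H_f^*$. By Baire's theorem and the open mapping theorem for $\sigma$-compact groups, $D'$ is open and $\psi$ is continuous. It is proper because $\phi$ is proper and $E$ is cocompact. Finally, $\ker\psi$ is the kernel of the action of $D$ on $\partial D$, which every topological automorphism of $D$ preserves.\qed

\section{A special case: two places of rank one}\label{sec:example}

We prove Proposition~\ref{prop:example}. Let $k=\bbQ_2(\sqrt2,\sqrt5)$, with ring of integers $\calO$ and uniformizer $\pi=\sqrt2$. Its residue field is $\bbF=\bbF_4$, and $\calO/\pi^2=\bbF[t]/(t^2)$. Let $H=\PSL_2(k)$ act on its tree $T$, with $\partial T=\bbP^1(k)$. Let $o$ be the vertex fixed by $\SL_2(\calO)$, and put $X=Ho$.

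We construct a closed group $H<E<\Aut(T)$ with an infinite compact quotient. It is cut out by linear conditions on a cocycle, as are Radu's groups~\cite{radu}. The supply of such conditions reflects a non-noetherian behavior of mod~$p$ representations, of the kind found by Schraen~\cite{schraen}.

\subsection{A cocycle}

For distinct ends $z=(z_1,z_2,z_3,z_4)$ let
\[
\crs(z)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\]
Let $I(z)$ be the finite set of edges common to the geodesics $(z_1,z_2)$ and $(z_3,z_4)$. Let $U$ consist of those $g\in\Aut(T)$ that agree with an element of $H$ on each ball of radius two, and that admit an $\bbF$-valued function $c_g$ on the edges with
\[
\crs(g^{-1}z)/\crs(z)\equiv1+\pi^2\sum_{e\in I(z)}c_g(e)\pmod{\pi^3}\qquad\text{for all }z.
\]
Each single edge occurs as some $I(z)$, so $c_g$ is unique and depends continuously on~$g$. Thus $U$ is a closed group containing $H$. We have $c_{gg'}=c_g+gc_{g'}$, and $c$ vanishes on $H$.

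For $a\in\calO$ put $\tau=(1+\pi a)^2$, so that $\tau\equiv1+\pi^2a^2$ modulo $\pi^3$. Let $h$ be multiplication by $\tau$ on $\calO$ and the identity on the other ends. Multiplication by $\tau$ lies in $H$ and fixes the $2$-neighborhood of the geodesic $(0,\infty)$. So $h$ agrees with an element of $H$ on each ball of radius two. Moreover, for distinct $x,y\in k$,
\[
\frac{hx-hy}{x-y}\equiv1+\pi^2a^2\,1_\calO(x)1_\calO(y)\pmod{\pi^3}.
\]
Hence $h\in U$, and $c_h$ is $a^2$ times the indicator function of the edge with shadow $\calO$.

Products of $H$-conjugates of such elements realize every finitely supported function as some $c_g$. The image of $c$ is compact, since $U=U_oH$. So $c$ is onto. Every edge has exactly one endpoint in $X$. Therefore $b_g(x)=\sum_{e\ni x}c_g(e)$ defines a continuous surjective cocycle $b\colon U\to\bbF^X$ that vanishes on $H$.

\subsection{An infinite compact quotient}

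The sphere of radius two around $o$ is $\bbP^1(\bbF[t]/(t^2))$. Represent its points by vectors $v+tw$, with $v=(x,y)\in\bbF^2\setminus\{0\}$ and $w\in\bbF^2$. Put $d=\det(v,w)$. The five branches at $o$ are indexed by $[v]\in\bbP^1(\bbF)$, and $d$ parametrizes the four points in each branch. Let $R_o$ be the space of functions on this sphere of the form
\[
f(v)+r(v)^2d+r'(v)d^2,\qquad f\text{ a cubic form},\quad r,r'\text{ quadratic forms}.
\]
They are well defined because $s^3=1$ for $s\in\bbF^\times$. If such a function vanishes on four branches, then $f$, $r$ and $r'$ have four zeros in $\bbP^1(\bbF)$, so they are zero.

The group $\SL_2(\bbF)$ fixes $d$ and preserves the $xy$-coefficient of a quadratic form. An element $1+tY$ with $\operatorname{tr}Y=0$ fixes $v$ and adds $\det(v,Yv)=\ell(v)^2$ to $d$, where $\ell$ is a linear form. This only changes $f$, by $(r\ell)^2+r'\ell$, which as a function is again a cubic form. So $R_o$ is $\SL_2(\calO)$-invariant. The $xy$-coefficients of $r$ and $r'$, the first one squared, give an invariant linear surjection $R_o\to\bbF^2$.

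Let $V$ be the $U$-module of finitely supported functions $X\to\bbF$. Translating by $H$ gives subspaces $R_x<V$ with surjections $R_x\to\bbF^2$, for $x\in X$. The group $U$ permutes these data, since it agrees with $H$ on balls of radius two.

The sum of the $R_x$ is direct. To see this, hang $T$ from an end, and in a non-trivial relation consider a lowest $x$ with a non-zero term. This term is non-zero at some grandchild of $x$, and no other term contributes there.

So a submodule of $V$ maps onto $V\oplus V$. Summing the values in the first copy, we see that $V$ has the subquotient $\bbF\oplus V$, with $\bbF$ the trivial module. Repeat this inside the second summand. We obtain increasing sequences of submodules $A_n<C_n$ such that $C_n/A_n$ is a trivial module of dimension $n$ and injects into $C_{n+1}/A_{n+1}$. Their unions $A<C$ have an infinite-dimensional trivial quotient $C/A$.

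Regard $\bbF^X$ as the dual of $V$, and put
\[
E=\{g\in U\mid b_g|_A=0\},\qquad\theta\colon E\to(C/A)^*,\quad\theta(g)=b_g|_C.
\]
Then $E$ is a closed group containing $H$. The map $\theta$ is a continuous homomorphism onto an infinite compact group, and it vanishes on $H$.

\subsection{The envelope}

The field $K=\bbQ(\sqrt2,\sqrt5,\sqrt{17})$ has two places above $2$, both with completion $k$. Let $S$ consist of these and the eight real places. The group $\Gamma=\PSL_2(\calO_S)$ is finitely generated, and it satisfies $(\dagger)$ by \cite[Proposition~1.2]{announcement}. Put
\[
Q=\{(g,g')\in E\times E\mid\theta(g)=\theta(g')\}.
\]
The perfect group $H\times H$ is cocompact in $Q$, and both groups are unimodular. So $\Gamma$ is a lattice in $\PSL_2(\bbR)^8\times Q$, and this embedding is of type~(2).

We use a standard fact. If a group acts faithfully and minimally on a tree with more than two ends, and fixes no end, then no two of its non-trivial normal subgroups commute.

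Suppose that our embedding could be turned into one that is a product over the places. Finite index subgroups of $Q$ contain $H\times H$ and have no non-trivial compact normal subgroups. So some $Q'<Q$ of finite index would be a direct product of non-trivial groups, none of which has two commuting non-trivial normal subgroups. There are at least two factors, since the kernels of the two projections $Q'\to\Aut(T)$ commute. By the fact above, each projection is non-trivial on at most one factor. Hence there are exactly two factors, and they lie in $E\times\{1\}$ and $\{1\}\times E$. Then $Q'<\ker\theta\times\ker\theta$, which has infinite index in $Q$. This contradiction proves Proposition~\ref{prop:example}.\qed

\end{document}
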